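\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vph}{\varphi}
\newcommand{\db}[2]{D^{\mathrm b}(\K #1_{#2})}

\begin{document}

\title[Standard 2-endorigid algebras]{Classifying the standard 2-endorigid algebras by Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
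Buan, Palu and Reiten showed that, apart from one algebra, the connected endomorphism algebras of maximal rigid objects in standard 2-Calabi--Yau categories are on the known list of representation-finite 2-Calabi--Yau-tilted algebras. We give a short proof. In types $A$ and $D$, Serre duality yields a formula for the algebras in question in which the ambient category does not appear. In type $E$, the necessary information is read off from Coxeter polynomials. We also show that the exceptional algebra disappears if the Calabi--Yau duality is required to be natural in both variables.
\end{abstract}

\maketitle

\section*{Introduction}

In the cluster category of an acyclic quiver, every maximal rigid object is cluster tilting \cite{bmrrt}. This fails in other 2-Calabi--Yau (2-CY) triangulated categories \cite{bikr,bmv}. One may therefore ask how far the endomorphism algebras of maximal rigid objects, called \emph{2-endorigid} algebras, are from those of cluster tilting objects, called \emph{2-CY-tilted} algebras.

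For standard categories of finite type, the 2-CY-tilted algebras were listed by Bertani-{\O}kland and Oppermann \cite{bo}, with an addition by Ladkani \cite{l}. Buan, Palu and Reiten \cite{bpr} proved that maximal rigid objects contribute exactly one further algebra. Their proof starts from the tables of \cite{bikr} and constructs equivalences between the subcategories generated by all rigid objects in different orbit categories. For this they determine the quivers of these subcategories and compare them with module categories, using $\tau$-tilting theory and generalised standardness. Type $E$ is treated by a computation which is largely omitted.

We prove their classification (Theorem~\ref{main}) by working with one maximal rigid object $T$ at a time. In types $A$ and $D$, either $T$ is cluster tilting or it lies in a wing of the Auslander--Reiten quiver. In the second case $\End(T)$ has only three homogeneous components, and Serre duality expresses all three by morphisms in the mesh category of $\Z A_\infty$. The result depends neither on the type nor on the rank of the Dynkin diagram, so we may move the wing to a category in which $T$ is cluster tilting. This replaces the whole comparison of subcategories, which we do not reprove. Type $E$ comes down to Cramer's rule and a short table. No result of \cite{bpr} is assumed.

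Several ingredients come from earlier work. Polygon models were applied to these categories in \cite{bikr,bpr}. The category to which we move the wing is the one used in \cite{bpr}, and the argument for Proposition~\ref{exception} is theirs. For cluster tubes, the reduction to a wing is due to Buan, Marsh and Vatne \cite{bmv}, and the endomorphism algebras were computed by Vatne \cite{v}. The decomposition in Yang's account of that computation \cite[Section~2]{y} is the closest precursor of our formula; see also the trivial extensions of \cite{abs}. Lemma~\ref{cramer} is a form of the known relation between inverse quantum Cartan matrices and Auslander--Reiten quivers \cite{hl}.

The definition of 2-CY needs a word of care. We ask that $D\Hom(X,Y)\simeq\Hom(Y,\Sigma^2X)$ be natural in $Y$, for each $X$. All categories listed in \cite{bpr} satisfy this, and our classification covers in particular the categories where the duality is natural in both variables. However, the category which produces the exceptional algebra, both here and in \cite{bpr}, is not of the latter kind. With the stricter definition, that algebra has to be deleted from the theorem. This is shown in Section~\ref{naturality}, which is not used elsewhere.

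Section~1 collects standard material. Section~2 locates the maximal rigid objects, Section~3 contains the formula for their endomorphism algebras, and Section~4 gives the classification.

\subsection*{Notation}
The field $\K$ is algebraically closed of characteristic zero, and $D=\Hom_\K(-,\K)$. Categories are $\K$-linear, Hom-finite and Krull--Schmidt, and $\C(X,Y)=\Hom_\C(X,Y)$. The shift is written $[1]$ in derived categories and $\Sigma$ otherwise. In types $D$ and $E_6$, we denote by $\vph$ a diagram automorphism of order two.

\section{Background}

A triangulated category $\C$ is \emph{2-CY} if for each object $X$ there is an isomorphism of functors
\begin{equation}\label{cy}
D\C(X,-)\simeq\C(-,\Sigma^2X).
\end{equation}
It then has Auslander--Reiten (AR) triangles, with $\tau X\simeq\Sigma X$ \cite{rv}. Hence
\begin{equation}\label{ext}
\Ext^1_\C(X,Y)\simeq\C(X,\tau Y).
\end{equation}
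An object $T$ is \emph{rigid} if $\Ext^1(T,T)=0$. A rigid object $T$ is \emph{maximal rigid} if $T\oplus X$ is rigid only for $X\in\add T$, and \emph{cluster tilting} if $\Ext^1(T,X)=0$ only for $X\in\add T$. We take these objects to be basic. The category $\C$ is \emph{standard} if its indecomposables form the mesh category of its AR-quiver. The endomorphism algebra of a maximal rigid object in a standard 2-CY category is called \emph{standard 2-endorigid}.

Let $\Delta$ be a simply laced Dynkin diagram. We identify $\D=D^{\mathrm b}(\K\Delta)$ with the additive hull of the mesh category of $\Z\Delta$ \cite[I.5]{h}. Automorphisms of $\Z\Delta$ act on $\D$ by permuting the arrows. Let $F$ be the automorphism given on vertices by $\tau^{-1}[1]$. Then $S=\tau^2F$ is a Serre functor:
\begin{equation}\label{serre}
\D(X,SY)\simeq D\D(Y,X),\quad\text{naturally in $X$ and $Y$.}
\end{equation}
Indeed, an autoequivalence of $\D$ is determined, up to isomorphism of $\K$-linear functors, by its effect on vertices. To see this, note that one which fixes the vertices multiplies each arrow by a scalar. Rescaling the objects removes these scalars, first on a copy of the tree $\Delta$ and then one mesh at a time.

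The following is essentially contained in \cite{xz,a1,bikr}.

\begin{lemma}\label{orbit}
Let $\C$ be a standard 2-CY category with connected AR-quiver. There are a Dynkin diagram $\Delta$ and an infinite cyclic group $G$ of automorphisms of $\Z\Delta$, with $F\in G$, such that $\C\simeq\D/G$ as $\K$-categories, compatibly with $\tau$ on objects. Thus
\[
\C(X,Y)=\bigoplus_{g\in G}\D(X,gY).
\]
\end{lemma}

\begin{proof}
The mesh category is graded by path length. By \eqref{cy}, every non-zero path starting at $x$ extends to a non-zero path ending at $\tau^2x$. As $\C(x,\tau^2x)$ is finite dimensional, these paths have bounded length, so $\C(x,y)\neq0$ for only finitely many indecomposables $y$. For a triangulated category with this property, the structure theorem of \cite{xz,a1} says that the AR-quiver is $\Z\Delta/G$, where $\Delta$ is Dynkin, $G$ is trivial or infinite cyclic, and $x$ and $gx$ have no common direct successor for $1\neq g\in G$. Standardness gives $\C\simeq\D/G$.

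A longest non-zero path from $x$ ends at $\tau^2x$ in $\C$, and at $\tau^2Fx$ in $\D$. So $Fx=g_xx$ for some $g_x\in G$. For an arrow $x\to y$, both $g_xx$ and $g_yx$ have the direct successor $Fy$, whence $g_x=g_y$. It follows that $F\in G$. (For $A_1$, this is immediate from $Fx=g_xx$.)
\end{proof}

By \eqref{ext}, the maximal rigid objects, the cluster tilting objects and their endomorphism algebras depend only on $(\Delta,G)$.

The \emph{standard 2-CY-tilted algebras of finite representation type}, as listed in \cite[Theorem~5.7]{bo} and \cite{l}, are the endomorphism algebras of the cluster tilting objects in the cluster categories $\D/F$ and in
\begin{gather*}
\db{A}{3n}/\tau^n[1],\qquad \db{D}{kn}/(\tau\vph)^n,\\
\db{E}{8}/\tau^4,\qquad \db{E}{8}/\tau^8,
\end{gather*}
where $n\geq1$, $k\geq2$ and, in type $D$, $kn\geq4$. We write $\LL$ for this list.

In the cluster categories, every maximal rigid object is cluster tilting \cite{bmrrt}. The same holds in the two categories of type $E_8$. They have cluster tilting objects \cite{bikr,l} and a bifunctorial 2-CY duality \cite[Proposition~4]{l}, and in any such category all maximal rigid objects are cluster tilting \cite[Theorem~2.6]{zz}.

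\section{Maximal rigid objects in orbit categories}

In this section, $\C=\D/G$ is as in Lemma~\ref{orbit}, with $G\neq\langle F\rangle$, and $T$ is a non-zero maximal rigid object. By \eqref{ext} we have $\tau\notin G$. This excludes $A_1$, where $F=\tau^{-2}$.

\subsection{Types $A$ and $D$}\label{AD}

Let $\Delta$ be $A_{N-3}$ or $D_N$. Label the vertices of $\Z\Delta$ by the integer intervals $[i,j]$ whose length $j-i$ lies between $2$ and $N-2$ in type $A$, and between $2$ and $N-1$ in type $D$. In type $D$ there are also the vertices $[i,i+N]^\pm$, interchanged by $\vph$. These we call \emph{radii} rather than intervals. The arrows raise one endpoint by $1$. If $x+r$ denotes the translate of an interval $x$ by $r$, then $\tau^{-1}x=x+1$. In type $A$ we have $F[i,j]=[j,i+N]$, and in type $D$ we have $F=(\tau^{-1}\vph)^N$.

We recall the models of the cluster category $\D/F$ from \cite{ccs,s}. Its indecomposables are the diagonals of an $N$-gon in type $A$, and the tagged arcs of a once-punctured $N$-gon in type $D$. The interval $[i,j]$ is the arc from $i$ to $j$ which cuts off the vertices $i+1,\dots,j-1$, read modulo $N$. A radius joins a vertex to the puncture and carries one of two tags. Rotation by one step is $\tau^{-1}$ in type $A$ and $\tau^{-1}\vph$ in type $D$. The dimension of $\Ext^1$ is the crossing number, where two radii cross if and only if their endpoints differ and their tags differ.

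In both types, $G$ is generated by $F$ and an element $g$ which translates intervals by a proper divisor $m$ of $N$. In type $A$, take $g=\tau^{-m}$ generating $G\cap\langle\tau\rangle$; this works because $\tau$ and $F$ generate all automorphisms, and $F^2=\tau^{-N}$. In type $D$, take the generator $g=\tau^{-m}\sigma$ of $G$ with $m>0$, where $\sigma$ is a diagram automorphism. Then $g^{N/m}=F$. For $D_4$ this prevents $\sigma$ from having order three, so we may always assume $\sigma\in\{1,\vph\}$. Note that
\[
2m\leq N.
\]

The dimension of $\Ext^1_\C(x,y)$ is the total number of crossings of the arc $x$ with the arcs $g^ry$, for $0\leq r<N/m$. Say that intervals $[i,j]$ and $[k,l]$ \emph{cross} if $i<k<j<l$ or $k<i<l<j$. Unrolling the boundary of the polygon gives
\begin{equation}\label{cross}
\dim\Ext^1_\C(x,y)=\#\{r\in\Z : x\text{ crosses }y+rm\}
\end{equation}
for intervals $x$ and $y$, provided that in type $A$ they have length at most $N/2$. This proviso ensures that crossing intervals span less than a full turn. It can always be met by applying $F$.

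\begin{lemma}\label{radius}
If a radius is a summand of $T$, then $G=\langle(\tau\vph)^m\rangle$ and $T$ is cluster tilting. In particular, $\End_\C(T)\in\LL$.
\end{lemma}

\begin{proof}
Let $p$ be such a radius. The radii $p$ and $gp$ have different endpoints and do not cross, so they have the same tag. Thus $g=(\tau^{-1}\vph)^m$. The radii $g^rp$ cut the polygon into $N/m\geq2$ sectors, which $g$ permutes cyclically. An arc $y$ with $\Ext^1_\C(T,y)=0$ crosses none of these radii, so it is either a radius with the tag of $p$, or an interval lying in one sector. In both cases it crosses none of its rotations. Hence $T\oplus y$ is rigid, and $y\in\add T$.
\end{proof}

\begin{lemma}\label{wing}
If no summand of $T$ is a radius, then, up to a power of $\tau$, the object $T$ is the sum of a maximal set of pairwise non-crossing subintervals of $[0,m]$.
\end{lemma}

\begin{proof}
Represent the summands of $T$ by intervals to which \eqref{cross} applies. Together with their translates by $m\Z$, they form a non-crossing family. After applying a power of $\tau$, a longest member of this family is $[0,j]$. An interval with $0$ in its interior either crosses $[0,j]$ or is longer. So no member has $0$, or any other multiple of $m$, in its interior. Each summand is therefore represented by a subinterval of $[0,m]$. For two such subintervals, only $r=0$ can contribute to \eqref{cross}, and the claim follows.
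\end{proof}

\subsection{Type $E$}

We number the diagram as a chain $1,3,4,5,\dots$, with $2$ attached to $4$. For a vertex $x$ of $\Z\Delta$ in the $\tau$-orbit labelled $i$, put
\[
H_i=\sum_{k\geq0}\dim\D(x,\tau^{-k}x)\,q^k.
\]
The Coxeter polynomial $\chi$ of a forest with adjacency matrix $A$ is given by $\chi(z^2)=\det(1-zA+z^2)$. Let $h$ be the Coxeter number of $\Delta$, so that $h=12,18,30$ for $E_6,E_7,E_8$.

\begin{lemma}\label{cramer}
We have $\deg H_i<h/2$ and $H_i\equiv\chi_{\Delta\setminus i}/\chi_\Delta\pmod{q^{h/2}}$.
\end{lemma}

\begin{proof}
Let the $(i,j)$ entry of the matrix $U_d$ be the dimension of the space of morphisms of path length $d$ from a vertex $x$ in the orbit $i$ to the orbit $j$. Paths from $x$ to $x[1]$ have length $h$, so $U_d=0$ for $d>h-2$ by \eqref{serre}. The functor $\D(x,-)$ takes the AR-triangle ending at $y$ to a short exact sequence, unless $y$ is $x$ or $x[1]$. Hence $U_d=U_{d-1}A-U_{d-2}$ for $0<d<h$, with $U_0=1$ and $U_{-1}=0$. This means that $\sum U_dz^d\equiv(1-zA+z^2)^{-1}$ modulo $z^h$. Now apply Cramer's rule.
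\end{proof}

Write $[n]_q=1+q+\dots+q^{n-1}$. The Coxeter polynomials are
\begin{gather*}
\chi_{A_n}=[n+1]_q,\qquad \chi_{D_n}=(1+q)(1+q^{n-1}),\qquad
\chi_{E_6}=\frac{[3]_q(1+q^6)}{1+q^2},\\
\chi_{E_7}=\frac{(1+q)(1+q^9)}{1+q^3},\qquad
\chi_{E_8}=\frac{(1+q)(1+q^{15})}{(1+q^3)(1+q^5)}.
\end{gather*}
Dropping the factor $1+q^{h/2}$ from $\chi_\Delta$ and dividing gives the following table. It covers the leaves of $E_6$ and $E_8$, and all vertices of $E_7$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|l}
\Delta&i&\Delta\setminus i&H_i\\ \hline
E_6&1,6&D_5&1+q^3\\
&2&A_5&(1+q^2)(1+q^3)\\ \hline
E_7&1&D_6&1+q^3+q^5+q^8\\
&2&A_6&(1-q+q^2)[7]_q\\
&3&A_1\sqcup A_5&(1+q^3)[6]_q\\
&4&A_1\sqcup A_2\sqcup A_3&(1+q^3)[3]_q[4]_q\\
&5&A_2\sqcup A_4&(1+q^2+q^4)[5]_q\\
&6&A_1\sqcup D_5&(1+q)(1+q^3)(1+q^4)\\
&7&E_6&1+q^4+q^8\\ \hline
E_8&1&D_7&(1+q^3)(1+q^5)(1+q^6)\\
&2&A_7&(1+q^2)(1+q^3)(1+q^4)(1+q^5)\\
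&8&E_7&(1+q^5)(1+q^9)
\end{array}
\]

Let $\Gamma$ be the algebra given by the quiver and relations
\[
\xymatrix{1\ar@(ul,dl)_{\alpha}\ar[r]^{\beta}&2\ar@(ur,dr)^{\gamma}}
\qquad\qquad \alpha^2=0,\quad\gamma^2=0,\quad\beta\alpha=\gamma\beta.
\]

\begin{proposition}\label{typeE}
Let $\Delta$ be of type $E$. If $\Delta=E_7$ and $G=\langle\tau^5\rangle$, then non-zero maximal rigid objects exist, and $\End_\C(T)\simeq\Gamma$. In all other cases, $\End_\C(T)\in\LL$.
\end{proposition}

\begin{proof}
For $E_6$, $E_7$ and $E_8$, the automorphism $F$ is $\tau^{-7}\vph$, $\tau^{-10}$ and $\tau^{-16}$ respectively. Since $G$ is cyclic and properly contains $\langle F\rangle$, either $\tau^2\in G$, or $(\Delta,G)$ is one of
\[
(E_7,\langle\tau^5\rangle),\qquad(E_8,\langle\tau^4\rangle),\qquad(E_8,\langle\tau^8\rangle).
\]
In the last two cases $T$ is cluster tilting, as recalled in Section~1. In type $E_7$ we have $S=\tau^{-8}$, so composition gives perfect pairings
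\begin{equation}\label{pairing}
\D(\tau^{-k}x,\tau^{-8}x)\times\D(x,\tau^{-k}x)\longrightarrow\D(x,\tau^{-8}x)\simeq\K.
\end{equation}

Suppose that $\tau^2\in G$. If an object $x$ in the orbit $i$ is rigid, then $H_i$ has no term of odd degree, by \eqref{ext}. The coefficient of $q$ in $H_i$ is the valency of $i$ minus one, so $i$ is a leaf. The table then forces $\Delta=E_7$ and $i=7$. This orbit has two objects in $\C$, and $x\oplus\tau x$ is not rigid, so we may take $T=x$. From $H_7=1+q^4+q^8$ and \eqref{pairing} we get $\End_\C(T)\simeq\K[\alpha]/(\alpha^3)$.

This algebra is in $\LL$. Indeed, a radius $p$ is cluster tilting in $\db{D}{4}/\tau\vph$, since its four rotations form a triangulation. With $\rho=\tau^{-1}\vph$, the space $\Hom(p,\rho^kp)$ in $\db{D}{4}$ is one-dimensional for $k=0,1,2$ and zero otherwise. As $Sp=\rho^2p$, Serre duality again gives the endomorphism algebra $\K[\alpha]/(\alpha^3)$.

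Finally, let $\Delta=E_7$ and $G=\langle\tau^5\rangle$. An object $x$ in the orbit $i$ is rigid if and only if $H_i$ has no term $q^4$, that is, if and only if $i=1$. Write $x_k=\tau^{-k}x$, with $k\in\Z/5\Z$, for the objects of this orbit. Since $H_1=1+q^3+q^5+q^8$, we have $\C(x_0,x_k)\neq0$ exactly for $k=0,3$. Hence $\Ext^1_\C(x_0,x_k)\neq0$ exactly for $k=\pm1$, and the maximal rigid objects are the $x_k\oplus x_{k+3}$.

Grade the endomorphism algebra of such an object by the exponent of $\tau^{-1}$. It has a basis consisting of two idempotents, a loop of degree $5$ at each summand, and morphisms $x_k\to x_{k+3}$ of degrees $3$ and $8$. Call the loops $\alpha$ and $\gamma$, and the morphism of degree $3$ call $\beta$. The loops square to zero for degree reasons, while $\beta\alpha$ and $\gamma\beta$ are non-zero by \eqref{pairing}. Rescaling $\gamma$ gives the presentation of $\Gamma$.
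\end{proof}

\section{Comparing endomorphism algebras}

We return to the setting of Section~\ref{AD}. Let $\M$ be the additive hull of the mesh category of $\Z A_\infty$, whose vertices are all integer intervals of length at least $2$. Recall that
\begin{equation}\label{M}
\M([i,j],[k,l])\simeq
\begin{cases}
\K&\text{if $i\leq k\leq j-2$ and $j\leq l$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
A path from $[i,j]$ to $[k,l]$ only visits subintervals of $[i,l]$. Consequently, \emph{$\D$ and $\M$ have the same full subcategory on the subintervals of any interval of length at most $N-2$.}

For an algebra $B$ and a bimodule $E$, let $B\ltimes E$ be the algebra $B\oplus E$ with $E^2=0$.

\begin{proposition}\label{formula}
Let $T$ be a sum of subintervals of $[0,m]$, and let $B=\M(T,T)$. Then
\[
\End_\C(T)\simeq B\ltimes\bigl(D\M(T+2,T)\oplus D\M(T+2-m,T)\bigr),
\]
where $B$ acts on the translates of $T$ through the translation functors of $\M$.
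\end{proposition}

\begin{proof}
The algebra $\End_\C(T)=\bigoplus_{u\in G}\D(T,uT)$ is graded by $G$. Order the infinite cyclic group $G$ by the amount its elements add to the sum of the endpoints of an interval. This amount is $2m$ for $g$, and $N$ or $2N$ for $F$. Since $2m\leq N$ and $g\neq F$, the element $f=Fg^{-1}$ satisfies $1<f<F$.

The component of degree $1$ is $B$. By \eqref{serre}, the components of degrees $F$ and $f$ are, as $B$-bimodules,
\begin{align*}
E_F&=\D(T,S(T+2))\simeq D\M(T+2,T),\\
E_f&=\D(T,S(T+2-m))\simeq D\M(T+2-m,T).
\end{align*}
We could replace $\D$ by $\M$ here because all paths from $T+2$ or $T+2-m$ to $T$ stay inside $[2-m,m]$, which has length $2m-2\leq N-2$.

There are no other non-zero components. Indeed, by \eqref{M}, an interval $x$ crosses $y+1$ if and only if $\M(x,y)\neq0$ or $\M(y+2,x)\neq0$, and these two cases exclude each other. So \eqref{ext} and \eqref{cross} give
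\[
\dim\End_\C(T)=\sum_{r\in\Z}\dim\M(T,T+rm)+\sum_{r\in\Z}\dim\M(T+2-rm,T).
\]
A non-zero morphism in $\M$ requires an overlap of length at least $2$. Hence only $r=0$ contributes to the first sum, and only $r=0,1$ to the second. These are the three components already found.

It remains to show that $E_f\oplus E_F$ has square zero. As $1<f<F$, the only product which the grading allows to be non-zero is $E_f\times E_f\to E_F$. By \eqref{M}, the source of a non-zero morphism in $E_f$ between summands of $T$ has left endpoint $0$. For a non-zero morphism in $E_F$, the source has left endpoint at least $2$. So this product vanishes too.
\end{proof}

\begin{corollary}\label{move}
If $T$ is as in Lemma~\ref{wing}, then $\End_\C(T)\in\LL$.
\end{corollary}

\begin{proof}
The formula of Proposition~\ref{formula} involves neither $N$ nor the type of $\Delta$. Keeping $m\geq2$ and the set of intervals, we may therefore assume that we are in type $A$ with $N=3m$. Then $f=\tau^{m-1}[1]$ satisfies $f^3=F$, so it generates $G$, and $\C=\db{A}{3n}/\tau^n[1]$ for $n=m-1$.

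The summands of $T$ are $[0,m]$ and the diagonals of a triangulation of the polygon with vertices $0,\dots,m$. Together with their rotations they triangulate the $3m$-gon, the central triangle having vertices $0,m,2m$. Hence $T$ is cluster tilting in this category.
\end{proof}

\section{The standard 2-endorigid algebras}

\subsection{The exceptional algebra}

\begin{proposition}\label{exception}
The algebra $\Gamma$ is standard 2-endorigid and of finite representation type. It is not Jacobian, and it is not in $\LL$.
\end{proposition}

\begin{proof}
The category $\C=\db{E}{7}/\tau^5$ is triangulated \cite{k} and standard. It satisfies \eqref{cy} by \eqref{serre}, since $F=\tau^{-10}$. By Proposition~\ref{typeE}, it has a maximal rigid object $T$ with $\End_\C(T)\simeq\Gamma$. Every finite dimensional $\Gamma$-module has the form $\C(T,Z)$: lift a projective presentation to $\add T$ and take its cone. As $\C$ has finitely many indecomposables, $\Gamma$ is of finite representation type.

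For the rest we follow \cite{bpr}. A finite dimensional Jacobian algebra $\Lambda$ is 2-CY-tilted \cite{a2}. Hence the stable category $\underline{\Sub}\,\Lambda$ of submodules of projective modules, whose shift is $\Omega^{-1}$, is 3-CY \cite{kr}. The algebras in $\LL$ are Jacobian \cite{bo,l}, so it suffices to show that $\underline{\Sub}\,\Gamma$ is not 3-CY.

View $\Gamma$-modules as maps of modules over $R=\K[\epsilon]/(\epsilon^2)$. The indecomposable projectives are $(0\to R)$ and $(R=R)$, with submodules $U=(0\to\K)$ and $V=(\K=\K)$. We have $\Omega U\simeq U$ and $\Hom(V,U)=0$, so the 3-CY property would force $\underline{\Hom}(U,V)=0$. But the inclusion $U\to V$ does not factor through the projective cover $(R=R)$ of $V$.
\end{proof}

\subsection{The classification}

\begin{theorem}[Buan--Palu--Reiten]\label{main}
A connected algebra of finite representation type is standard 2-endorigid if and only if it is one of the standard 2-CY-tilted algebras listed in \cite{bo} and \cite{l}, or the non-Jacobian algebra $\Gamma$.
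\end{theorem}

\begin{proof}
The algebras in $\LL$ are standard 2-endorigid because cluster tilting objects are maximal rigid. The algebra $\Gamma$ is covered by Proposition~\ref{exception}.

Conversely, let $T$ be maximal rigid in a standard 2-CY category $\C$, with $\End_\C(T)$ connected. There are no non-zero morphisms between different components of the AR-quiver, and each component is stable under $\Sigma$. We may thus replace $\C$ by the factor containing $T$, and write $\C=\D/G$ as in Lemma~\ref{orbit}. If $G=\langle F\rangle$, then $T$ is cluster tilting and $\End_\C(T)\in\LL$. Otherwise, apply Lemma~\ref{radius} and Corollary~\ref{move} in types $A$ and $D$, and Proposition~\ref{typeE} in type $E$.
\end{proof}

\subsection{Naturality in both variables}\label{naturality}

Dugas \cite{d} found that signs can prevent a Calabi--Yau property which holds on objects from holding on functors. This happens for the category which produces $\Gamma$, and it is the reason for our convention \eqref{cy}.

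\begin{proposition}
Let $\C$ be a standard category with an isomorphism \eqref{cy} which is also natural in $X$. Then every connected endomorphism algebra of a maximal rigid object of $\C$ is in $\LL$.
\end{proposition}

\begin{proof}
By the proof of Theorem~\ref{main}, we only have to exclude $\Delta=E_7$ with $G=\langle\tau^5\rangle$. We use the objects $x_k$ from the proof of Proposition~\ref{typeE}, and describe paths in $\Z E_7$ by walks in $E_7$. Let $s$, $t$, $v$, $w$ be the walks $(4,2,4)$, $(4,3,4)$, $(1,3,4)$, $(4,3,1)$. The mesh relations give
\[
(4,5,4)=-s-t,\quad s^2=t^3=(s+t)^4=0,\quad vw=-t^2,\quad tv=0=wt.
\]
Hence the morphisms of degrees $3$ and $5$ between the $x_k$ are spanned by $a=wsv$ and $b=wstsv$ respectively. We have $ab\neq0$ by \eqref{pairing}, and
\[
ab+ba=-w(st^2sts+stst^2s)v=-ws(s+t)^4sv=0.
\]
Thus $\End_\C(x_k)=\K[b]/(b^2)$. The space $\C(x_k,x_{k+3})$ is free of rank one over this ring on either side, and its elements anticommute with $b$.

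The two complements of $x_3$ are $x_0$ and $x_6$. By \cite[Theorem~I.1.10]{birs}, they are linked by an exchange triangle whose first two maps are minimal $\add x_3$-approximations. It therefore has the form
\[
x_0\longrightarrow x_3\longrightarrow x_6\longrightarrow\Sigma x_0\simeq x_9.
\]
All three maps are free generators; for the last one, use $\C(x_6,\Sigma x_3)=0$. The pair $(b,-b)$ on the first two terms extends to an endomorphism of the triangle. Its remaining components are forced to be $b$ and $-b$, so $\Sigma b=-b$. This holds at every $x_k$, and hence $\Sigma^2b=b$.

Now $\Sigma^2x_0\simeq x_3$, and \eqref{cy} gives a linear form $\tr$ on $\C(x_0,x_3)$ which is non-zero on the socle $\K ab$. Naturality in both variables yields
\[
\tr(ab)=\tr(\Sigma^2b\circ a)=\tr(ba)=-\tr(ab),
\]
which is impossible in characteristic zero.
\end{proof}

\end{document}
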